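\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the nodal set of $L_a$-harmonic functions]
{On the nodal set of $L_a$-harmonic functions: a short proof of the
stratification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J70, 35J75, 35B05, 35C10}
\keywords{Nodal set, degenerate or singular elliptic equations,
Caccioppoli inequality, power series}

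\begin{abstract}
We give a short, self-contained proof of the theorem of Sire, Terracini and
Tortone on the regular and singular parts of the nodal set of solutions to
$\operatorname{div}(\abs{y}^a\nabla u)=0$, with $a\in(-1,1)$. The Caccioppoli
inequality bounds all tangential derivatives, and integrating the equation in
$y$ then expands $u$ in a convergent series. The theorem follows from this
series and the implicit function theorem. The manifolds that cover the
singular strata are real analytic, and finitely many suffice on each compact
set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The nodal set of a solution to a uniformly elliptic equation with Lipschitz
coefficients is a hypersurface outside a singular set of codimension at least
two. This picture is developed in \cite{Han,HS,Lin} and depends on the
finiteness of the vanishing order \cite{GL}. Sire, Terracini and Tortone
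\cite{STT} found its counterpart for the operators
\[
L_a=\operatorname{div}(\abs{y}^a\nabla),\qquad
X=(x,y)\in\R^n\times\R,\quad a\in(-1,1),
\]
whose coefficient vanishes or blows up on the \emph{characteristic manifold}
$\Sigma=\{y=0\}$. These operators fall within the theory of Fabes, Kenig and
Serapioni \cite{FKS}, and they govern the extension problem for the fractional
Laplacian \cite{CS}. Our purpose is to prove the main result of that paper,
\cite[Theorem 1.3]{STT}, by elementary means.

Let $H^{1,a}(\Omega)$ be the closure of $C^\infty(\overline\Omega)$ for the
norm $(\int_\Omega\abs{y}^a(u^2+\abs{\nabla u}^2))^{1/2}$. We call
$u\in H^{1,a}(\Omega)$ \emph{$L_a$-harmonic} if
$\int_\Omega\abs{y}^a\nabla u\cdot\nabla\phi=0$ for all
$\phi\in C_c^\infty(\Omega)$. Throughout the paper
\[
z=y\abs{y}^{-a},\qquad \partial_y^au=\abs{y}^a\partial_yu,
\]
the latter being understood on $\Sigma$ as a limit for $y\to0$. We identify
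$\Sigma$ with $\R^n$.

The proof rests on a formula that recovers $u$ from its two traces on $\Sigma$.
For $b>-1$ and a function $h=h(x)$, set
\[
E_bh(x,y)=\sum_{m\ge0}\frac{y^{2m}}{c_m(b)}\,(-\Delta)^mh(x),
\qquad c_m(b)=\prod_{i=1}^m2i\,(2i-1+b),\quad c_0(b)=1.
\]

\begin{proposition}\label{prop.series}
Let $a\in(-1,1)$ and let $u$ be $L_a$-harmonic in $B_1\subset\R^{n+1}$. Then
\[
f=u(\cdot,0)\qquad\text{and}\qquad g=\tfrac1{1-a}\,\partial_y^au(\cdot,0)
\]
are well defined and real analytic on $B_1\cap\Sigma$. Near each
$(x_0,0)\in B_1$,
\begin{equation}\label{series}
u=E_af+z\,E_{2-a}g,
\end{equation}
and $E_af$, $E_{2-a}g$ are absolutely convergent power series in
$(x-x_0,y^2)$.
\end{proposition}

As in \cite{STT}, the nodal set $\Gamma(u)=\{X\in B_1:u(X)=0\}$ is divided into
\[
\cS(u)=\{X\in\Gamma(u):\nabla_xu(X)=0,\ \partial^a_yu(X)=0\},
\qquad\cR(u)=\Gamma(u)\setminus\cS(u),
\]
and the singular points on $\Sigma$ are sorted by the leading term of $u$.

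\begin{definition}\label{def.strata}
The \emph{tangent map} of $u$ at $X_0\in\Gamma(u)\cap\Sigma$ is the locally
uniform limit
\[
\varphi^{X_0}(X)=\lim_{\rho\to0^+}\rho^{-\lambda}u(X_0+\rho X),
\]
where $\lambda$ is the exponent, necessarily unique, for which the limit exists
and is not identically zero. A point $X_0\in\cS(u)\cap\Sigma$ belongs to
$\cS^*(u)$ if $\varphi^{X_0}$ is independent of $y$, and to $\cS^a(u)$ if
$\varphi^{X_0}$ depends on $y$. We write $\cS^*_j(u)$ and $\cS^a_j(u)$ for the
subsets of these two sets on which $\dim V(\varphi^{X_0})=j$, where
\[
V(\varphi)=\{\xi\in\R^n:\xi\cdot\nabla_x\varphi\equiv0\}.
\]
\end{definition}

\begin{theorem}[Sire, Terracini, Tortone]\label{thm.main}
Let $a\in(-1,1)$, $a\ne0$, and $p=2/(1-a)$. Let $u\not\equiv0$ be
$L_a$-harmonic in $B_1$.
\begin{enumerate}
\item[(i)] In the variables $(x,z)$, the set $\cR(u)$ is locally a hypersurface
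of class $C^{k,r}$, where $k=\lfloor p\rfloor$ and $r=p-k$. If $p$ is an odd
integer, $C^{p,0}$ stands for $C^{p-1,1}$.
\item[(ii)] The tangent map exists at every point of $\Gamma(u)\cap\Sigma$, so
that $\cS(u)\cap\Sigma=\cS^*(u)\cup\cS^a(u)$. Moreover
\[
\cS^*(u)=\bigcup_{j=0}^{n-2}\cS^*_j(u),\qquad
\cS^a(u)=\bigcup_{j=0}^{n-1}\cS^a_j(u).
\]
Each of $\cS^*_j(u)$ and $\cS^a_j(u)$ is covered by countably many real
analytic manifolds of dimension $j$. The same holds for $\cS^*(u)$ with
dimension $n-2$, and for $\cS^a(u)$ with dimension $n-1$. On a compact subset
of $B_1$, finitely many manifolds suffice.
\end{enumerate}
\end{theorem}

In \cite{STT}, part (ii) is stated with countably many $C^1$ manifolds. The
convention for odd $p$ in part (i) is not stated there, but it is necessary:
Remark \ref{rem.sharp} shows that $\cR(u)$ need not be $C^p$ in that case.

The original proof uses the monotonicity formulas of Almgren, Weiss and
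Monneau, a classification of blow-up limits, and Whitney's extension theorem.
It also needs a Hardy inequality and the smoothness of solutions symmetric in
$y$, for which see \cite{STV}. The shortest route that we know through the
literature starts instead from Jeon and Petrosyan \cite[Appendix B]{JP}. They
solve the Dirichlet problem with polynomial data and expand symmetric solutions
in orthogonal $L_a$-harmonic polynomials. From this they deduce that every
solution is an analytic function plus $z$ times an analytic function, both even
in $y$. Banerjee and Garofalo \cite{BG} prove the analyticity of symmetric
solutions, in a more general parabolic setting, by complexifying a Green
representation.

The analyticity in Proposition \ref{prop.series} is therefore known. What we
contribute is a direct path from the weak formulation to Theorem
\ref{thm.main}. It treats both parities at once, and the only elliptic estimate
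it uses near $\Sigma$ is the Caccioppoli inequality. In particular, it needs no
Dirichlet problem, no orthogonal expansion, no fundamental solution, and none
of the regularity theory of \cite{FKS}.

The individual steps have antecedents. Tangential derivatives are controlled
through the Caccioppoli inequality in \cite{FMMS} and in
\cite[Lemma 2.2]{Sil}. The latter also obtains the terms $f+gz$ of
\eqref{series}, from the boundary Harnack principle. A bootstrap in $y$ from
zero Cauchy data appears in \cite{Ru}, and our iteration is the classical
method of successive approximations for the Cauchy--Kovalevskaya theorem. The
operator $E_a$ on polynomials is in \cite[Lemma 5.2]{GR}, and the
correspondence between $a$ and $2-a$ goes back to Weinstein \cite{We}. The use
of the implicit function theorem in Section \ref{sec.strata} follows
\cite[Section 7]{STT}, which builds on \cite{GP,Han}. That Whitney's theorem
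can be avoided for smooth solutions is already observed after
\cite[Theorem 7.7]{STT}.

Besides basic real and functional analysis, we use one classical result, and
only away from $\Sigma$: distributional solutions of a homogeneous linear
elliptic equation with real analytic coefficients are real analytic
\cite[Theorem 7.5.1]{Ho}. Our argument relies on the invariance of $L_a$ under
translations in $x$. We do not treat the nonlocal applications
\cite[Theorems 1.4 and 1.5]{STT}, which concern Lipschitz coefficients and
measure bounds.

Section \ref{sec.series} contains the proof of Proposition \ref{prop.series}.
In Section \ref{sec.tangent} we read the tangent maps off the series, and in
Section \ref{sec.strata} we prove Theorem \ref{thm.main} and show that it is
sharp.

\section{Expansion of $L_a$-harmonic functions}\label{sec.series}

In this section we first estimate the derivatives in $x$ and then integrate the
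equation in $y$. Proposition \ref{prop.series} is local, and it is invariant
under dilations and under translations along $\Sigma$. We may thus assume that
$x_0=0$ and that $u$ is $L_a$-harmonic in $Q_3$, where
$Q_\rho=(-\rho,\rho)^{n+1}$. We write
$\norm{w}_{Q_\rho}^2=\int_{Q_\rho}\abs{y}^a\abs{w}^2$. Since $\abs{y}^{-a}$ is
integrable, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L1}
\int_{Q_\rho}\abs{w}\le C\norm{w}_{Q_\rho}\qquad(\rho\le3).
\end{equation}
In particular $H^{1,a}\subset W^{1,1}$.

\begin{lemma}\label{lem.tangential}
All the derivatives $\partial_x^\alpha u$, including $u$ itself, are continuous
on $\overline{Q_1}$, and there is a constant $M$ such that
\begin{equation}\label{tangential}
\sup_{Q_1}\abs{\partial_x^\alpha u}\le M^{\abs\alpha+1}\abs\alpha!
\qquad\text{for all }\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be $L_a$-harmonic in $Q_{\rho+\delta}$. Testing with $\eta^2w$, where
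$\eta$ is a cut-off function, gives
$\int\abs{y}^a\eta^2\abs{\nabla w}^2\le4\int\abs{y}^aw^2\abs{\nabla\eta}^2$.
This yields the Caccioppoli inequality
\begin{equation}\label{caccioppoli}
\norm{\nabla w}_{Q_\rho}\le C_0\,\delta^{-1}\norm{w}_{Q_{\rho+\delta}},
\qquad C_0=C_0(n)\ge1.
\end{equation}
The difference quotients of $w$ in the direction $x_i$ are $L_a$-harmonic, and
their weighted $L^2$ norms are bounded by that of $\partial_{x_i}w$. By
\eqref{caccioppoli} they are bounded in $H^{1,a}$ on smaller cubes, so their
weak limit $\partial_{x_i}w$ is $L_a$-harmonic there. By induction, every
$\partial_x^\alpha u$ is $L_a$-harmonic in $Q_\rho$ for all $\rho<3$.

Let $D$ be a partial derivative of order $\ell\ge1$ that contains $\partial_y$
at most once. We apply \eqref{caccioppoli} $\ell$ times with $\delta=1/\ell$,
taking $\partial_y$ last, and obtain
\begin{equation}\label{iterated}
\norm{Du}_{Q_1}\le(C_0\ell)^\ell\norm{u}_{Q_2}.
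\end{equation}
Next, the one-variable inequality
$\sup_{[-1,1]}\abs{\psi}\le\int_{-1}^1(\abs{\psi}+\abs{\psi'})$, used once in
each variable, gives
\[
\sup_{Q_1}\abs{w}\le\sum_{\beta\in\{0,1\}^{n+1}}\int_{Q_1}\abs{\partial^\beta w}
\]
for smooth $w$. By mollification, any $w$ for which these weak derivatives are
integrable on $Q_2$ is continuous on $\overline{Q_1}$ and satisfies the same
bound. No term on the right contains $\partial_y$ twice, so we may take
$w=\partial_x^\alpha u$. By \eqref{L1} and \eqref{iterated},
\[
\sup_{Q_1}\abs{\partial_x^\alpha u}\le C(C_0\ell)^\ell\norm{u}_{Q_2},
\qquad\ell=\abs\alpha+n+1.
\]
Since $\ell^\ell\le e^\ell\ell!\le(2e)^\ell(n+1)!\,\abs\alpha!$, this proves
\eqref{tangential}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.series}]
By Lemma \ref{lem.tangential}, the equation can be written as
\[
\partial_y(\abs{y}^a\partial_yu)=-\abs{y}^a\Delta_xu
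\qquad\text{in }\mathcal D'(Q_1),
\]
with $\Delta_xu$ continuous. To integrate it, define for
$w\in C(\overline{Q_1})$
\[
Tw(x,y)=\int_0^y\abs{t}^{-a}\int_0^t\abs{s}^aw(x,s)\dd s\dd t .
\]
The operator $T$ commutes with $\partial_x$, and $w\ge0$ implies $Tw\ge0$ for
both signs of $y$. Direct integration gives
\begin{equation}\label{powers}
T^m1=\frac{y^{2m}}{c_m(a)},\qquad T^mz=\frac{z\,y^{2m}}{c_m(2-a)},
\qquad\text{hence}\quad
\abs{T^mw}\le\frac{y^{2m}}{c_m(a)}\sup_{Q_1}\abs{w}.
\end{equation}

Let $U=u+T\Delta_xu$. The integrable function $\abs{y}^a\partial_yU$ has zero
distributional derivative in $y$, so it is a function of $x$ alone, which we
call $(1-a)g$. Then $\partial_y(U-gz)=0$, and thus $U=f(x)+g(x)z$ almost
everywhere for some $f$. As $U$ is continuous, we may take $f=U(\cdot,0)$ and
$g=U(\cdot,1)-U(\cdot,0)$. Hence $f$ and $g$ also satisfy \eqref{tangential},
with a larger $M$, and
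\begin{equation}\label{volterra}
u=f+gz-T\Delta_xu\qquad\text{everywhere in }Q_1.
\end{equation}
In particular $u(\cdot,0)=f$, and
$\partial_y^au=(1-a)g-\int_0^y\abs{s}^a\Delta_xu\dd s$ is continuous, with
value $(1-a)g$ on $\Sigma$. So $f$ and $g$ are the functions in the statement.

Substituting \eqref{volterra} into itself and using \eqref{powers}, we find
\begin{equation}\label{partial}
u=\sum_{m<N}y^{2m}\left(\frac{(-\Delta)^mf}{c_m(a)}
+z\,\frac{(-\Delta)^mg}{c_m(2-a)}\right)+T^N(-\Delta_x)^Nu .
\end{equation}
For $b\in\{a,2-a\}$ we have $c_m(b)\ge\min\{1,1+a\}^m(2m)!$, and the
multinomial theorem gives
$(\abs\alpha+2m)!\le(n+1)^{\abs\alpha+2m}\alpha!\,(2m)!$. Therefore
\eqref{tangential} provides $K>1$ such that, for all $\alpha$ and $m$,
\begin{equation}\label{coefficients}
\sup_{Q_1}\frac{\abs{\partial_x^\alpha\Delta_x^mw}}{\alpha!\,c_m(b)}
\le K^{\abs\alpha+m+1},\qquad w\in\{u,f,g\},\quad b\in\{a,2-a\}.
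\end{equation}
Suppose that $y^2<1/K$ and $\max_i\abs{x_i}<1/K$. By \eqref{powers} and
\eqref{coefficients}, the last term in \eqref{partial} is bounded by
$K(Ky^2)^N$, which tends to zero. This proves \eqref{series}. By
\eqref{coefficients} and Taylor's theorem, each $\Delta^mf$ and $\Delta^mg$ is
the sum of its Taylor series at $0$. Finally, \eqref{coefficients} bounds the
resulting coefficients of $x^\alpha y^{2m}$ in $E_af$ and $E_{2-a}g$ by
$K^{\abs\alpha+m+1}$, so both power series converge absolutely.
\end{proof}

\section{Existence and classification of tangent maps}\label{sec.tangent}

In this section we identify the tangent map with the first term of the series.
From now on $a$ and $u$ are as in Theorem \ref{thm.main}, and $f$, $g$ are as
in Proposition \ref{prop.series}. The \emph{leading polynomial} of an analytic
function at $x_0$ is the nonzero homogeneous part of lowest degree in its
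Taylor series.

\begin{lemma}\label{lem.tangent}
At every $X_0=(x_0,0)\in\Gamma(u)$ the tangent map exists, and one of the
following holds:
\begin{enumerate}
\item[(e)] $\varphi^{X_0}=E_aP$, where $P$ is the leading polynomial of $f$ at
$x_0$;
\item[(o)] $\varphi^{X_0}=z\,E_{2-a}P$, where $P$ is the leading polynomial of
$g$ at $x_0$.
\end{enumerate}
In both cases $V(\varphi^{X_0})=V(P)$.
\end{lemma}

\begin{proof}
Let $f_d$ and $g_d$ be the homogeneous parts of degree $d$ of $f(x_0+\cdot)$
and $g(x_0+\cdot)$. They are not all zero. Otherwise $u$ would vanish near
$X_0$ by \eqref{series}, and hence in both open half-balls, where it is
analytic. Grouping the terms of \eqref{series} by degree gives
\[
u(X_0+\rho X)=\sum_{d\ge0}\rho^d\,E_af_d(X)
+\sum_{d\ge0}\rho^{d+1-a}\,z\,E_{2-a}g_d(X),
\]
with absolute and uniform convergence for bounded $X$ and small $\rho$. Since
$1-a$ is not an integer, the exponents of $\rho$ are distinct. The tangent map
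is therefore the nonzero term with the lowest exponent. Finally, $E_b$ is
injective, because $E_bP(\cdot,0)=P$, and it commutes with $\xi\cdot\nabla_x$.
This gives the alternative and the equality $V(\varphi^{X_0})=V(P)$.
\end{proof}

\begin{remark}
We compare Definition \ref{def.strata} with the conventions of \cite{STT}. None
of this is needed for the proof.

There, $\lambda$ is introduced as the limit of the Almgren quotient of $u$ at
$X_0$. By \eqref{caccioppoli}, applied to differences, our rescalings converge
locally in $H^{1,a}$. The quotient thus tends to that of the
$\lambda$-homogeneous solution $\varphi^{X_0}$, which is $\lambda$.

Next, $\cS^*(u)$ is defined there by asking that the tangent map of the
symmetric part $u_e(x,y)=\frac12(u(x,y)+u(x,-y))$ have degree $\lambda$ and be
independent of $y$. Since $u_e=E_af$ near $\Sigma$, Lemma \ref{lem.tangent}
shows that this is our condition. In parts of \cite[Section 7]{STT}, the
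function $u$ is replaced by $u_e\not\equiv0$ altogether. The statement for the
strata so obtained is Theorem \ref{thm.main} applied to $u_e$, and they cover
$\cS(u_e)\cap\Sigma\supset\cS(u)\cap\Sigma$.
\end{remark}

\section{Structure of the regular and singular strata}\label{sec.strata}

In this section we derive both parts of Theorem \ref{thm.main} from the
implicit function theorem, beginning with the regular set.

\begin{proof}[Proof of Theorem \ref{thm.main}\,(i)]
Write $u(x,y)=v(x,z)$. Away from $\Sigma$ the function $v$ is analytic. Since
$y^2=\abs{z}^p$, Proposition \ref{prop.series} shows that near a point of
$\Sigma$
\[
v(x,z)=F(x,\abs{z}^p)+z\,G(x,\abs{z}^p)
\]
with $F$ and $G$ analytic. Hence $v$ is locally at least as regular as
$\abs{z}^p$. That is, $v$ is $C^{k,r}$ if $p$ is not an integer, $C^{p-1,1}$ if
$p$ is odd, and analytic if $p$ is even. As $p>1$, we have $v\in C^1$. By the
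chain rule off $\Sigma$, and by continuity on $\Sigma$,
\[
\nabla v=\bigl(\nabla_xu,\ \tfrac1{1-a}\,\partial_y^au\bigr).
\]
Thus $\cR(u)$ corresponds to $\{v=0,\ \nabla v\ne0\}$. By the implicit function
theorem, this set is locally the graph of a function of the same class as $v$.
\end{proof}

We turn to the singular set. Let $h$ be analytic on $B_1\cap\Sigma$, and let
$A=(\alpha_1,\dots,\alpha_{n-j})$ be a list of multi-indices. Denote by
$M_A(h)$ the set of points at which the functions
$\partial^{\alpha_1}h,\dots,\partial^{\alpha_{n-j}}h$ vanish and have linearly
independent gradients. By the implicit function theorem, $M_A(h)$ is either
empty or a real analytic manifold of dimension $j$.

\begin{proof}[Proof of Theorem \ref{thm.main}\,(ii)]
Tangent maps exist by Lemma \ref{lem.tangent}. Let $X_0=(x_0,0)\in\cS(u)$,
which means that $f$, $\nabla f$ and $g$ vanish at $x_0$. Put $h=f$ in case (e)
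of that lemma and $h=g$ in case (o). Let $P$ be the leading polynomial of $h$
at $x_0$, let $d$ be its degree, and let $j=\dim V(P)=\dim V(\varphi^{X_0})$.
Then $d\ge1$, and $d\ge2$ in case (e).

The polynomial $\xi\cdot\nabla P$ is homogeneous of degree $d-1$, so it is zero
exactly when all its derivatives of order $d-1$ are zero. These derivatives are
the numbers $\xi\cdot\nabla\partial^\alpha h(x_0)$ with $\abs\alpha=d-1$.
Therefore
\[
V(P)^\perp=\operatorname{span}\{\nabla\partial^\alpha h(x_0):\abs\alpha=d-1\}.
\]
This space is nonzero because $P\ne0$, so $j\le n-1$. Choose a list $A$ of
$n-j$ multi-indices of order $d-1$ whose gradients form a basis of it. All
derivatives of $h$ of order $d-1$ vanish at $x_0$, so $x_0\in M_A(h)$. We
conclude that
\[
\cS_j^*(u)\cup\cS_j^a(u)\subset\bigcup_A\bigl(M_A(f)\cup M_A(g)\bigr),
\]
where $A$ runs over the countably many lists of length $n-j$.

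Now suppose that $X_0\in\cS^*(u)$. A nonzero function independent of $y$ is not
odd in $y$, so we are in case (e) and $d\ge2$. The coefficient of $y^2$ in
$E_aP$ vanishes, that is, $\Delta P=0$. If $j=n-1$, then $P=c\,(\nu\cdot x)^d$
with $c\neq0$ and $\abs\nu=1$, and this polynomial is not harmonic. Hence
$j\le n-2$.

Shortening the list $A$ enlarges $M_A(h)$. Keeping two multi-indices for points
of $\cS^*(u)$, and one for points of $\cS^a(u)$, we cover these sets by
manifolds of dimension $n-2$ and $n-1$ respectively. Finally, the vanishing
order of an analytic function $h\not\equiv0$ on $B_1\cap\Sigma$ is finite and
upper semicontinuous. So $d$ is bounded on each compact set, and only finitely
many lists $A$ occur there.
\end{proof}

\begin{remark}\label{rem.sharp}
The theorem is sharp. The function
\[
u=x_1+x_1^2-\frac{y^2}{1+a}
\]
is $L_a$-harmonic. Near the origin its nodal set is a graph $x_1=\psi(z)$, with
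$\psi'(0)=0$ and $(1+a)(\psi+\psi^2)=\abs{z}^p$. This hypersurface is therefore
no more regular than $\abs{z}^p$. In particular it is not $C^p$ when $p$ is an
odd integer, that is, for $a=\frac13,\frac35,\frac57,\dots$

As for the dimensions, when $n\ge2$ the solution $u=x_1x_2$ has
$\cS^*(u)=\{x_1=x_2=y=0\}\cap B_1$. Both $u=x_1^2-y^2/(1+a)$ and $u=x_1z$ have
$\cS^a(u)=\{x_1=y=0\}\cap B_1$.
\end{remark}

\end{document}
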